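\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Add}{{\rm Add}}
\newcommand{\Coprod}{{\rm Coprod}}
\newcommand{\coprods}{{\rm coprod}}
\newcommand{\smd}{{\rm smd}}
\newcommand{\pd}{{\rm pd}}
\newcommand{\gpd}{{\rm gpd}}
\newcommand{\wpd}{{\rm wpd}}
\newcommand{\Fpd}{{\rm Fpd}}
\newcommand{\fd}{{\rm findim}}
\newcommand{\opp}{^{\rm op}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Gen}[1]{\overline{\langle #1\rangle}}

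\begin{document}

\title{Strong generation and homological dimensions of triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a triangulated category with a bounded compact generator is strongly generated: this happens if and only if it is approximable and has finite global dimension. Its compact objects have a strong generator if and only if it is approximable and has finite weak global dimension. Thus Kelly's theorem for rings holds without a tilting object and without an enhancement, and approximability is forced by strong generation. In the presence of an enhancement, the two kinds of strong generation differ exactly by the finiteness of the big finitistic dimension. We give applications to bounded $t$-structures, proper dg algebras and connective ring spectra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

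Regularity can be measured in a triangulated category in two ways. One may ask for the vanishing of high extension groups, which leads to global dimension. One may also ask that all objects be built from a single one with a bounded number of cones, which leads to the strong generators of Bondal and Van den Bergh \cite{bv03} and to Rouquier's dimension \cite{r08}. The first condition is usually the easier one to check. The second is the one that yields representability theorems.

For the derived category of a ring the two conditions agree, by a theorem of Kelly \cite{k65}. For perfect complexes, global dimension has to be replaced by weak global dimension; see Hovey and Lockridge \cite{hl09} and Stevenson \cite{s24}. Neeman \cite[Theorem 2.1]{n21} obtained strong generation for quasicompact separated schemes with affine charts of finite global dimension, by reducing to Kelly's theorem on the charts. That work led to the theory of approximable triangulated categories \cite{n18}.

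Chen, Chen and Zhang \cite{ccz26} recently introduced the global dimension of an arbitrary triangulated category with a compact generator. They proved that strong generation by a bounded generator implies finite global dimension, and obtained the converse when the generator is tilting \cite[Theorem 5.9]{ccz26}. The case of a silting generator has been studied by Kostas \cite{ko26} and Yang \cite{y26}, who compare the global dimension with other finiteness conditions. Goodbody \cite{g26} has characterized the global dimension of a Grothendieck category through generation of its derived category by injectives. The purpose of this paper is to give necessary and sufficient conditions for strong generation in general, with no ring, scheme or abelian category in the background.

Let $\cS$ be a triangulated category with coproducts and with a compact generator $G$. We equip it with the $t$-structure generated by $G$, and write $\cH$ for the heart, $\cS^b$ for the bounded objects and $\cS^c$ for the compact objects. We call $G$ \emph{bounded} if $\Hom(G,G[i])=0$ for $|i|\gg0$. The category $\cS$ is \emph{strongly compactly generated} if $\cS=\Gen{G}_n$ for some $n$, and $\cS^c$ \emph{has a strong generator} if $\cS^c=\gen{G}_n$ for some $n$. Neither property depends on $G$, and the first implies the second. The notation and the definition of approximability are recalled in Section \ref{sec2}.

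\begin{defn}\label{dims}
$(1)$ \cite[Appendix B]{bcrpz24} The \emph{projective dimension} of $X\in\cS$ is
$$\pd_G(X)\coloneqq\inf\{n\in\mathbb{Z}\mid \Hom(X,Y)=0\ \text{for all}\ Y\in\cS^b\cap\cS^{\le -n-1}\}.$$

$(2)$ \cite[Section 5]{ccz26} The \emph{global dimension} of $\cS$ is $\gpd(\cS,G)\coloneqq\sup\{\pd_G(X)\mid X\in\cH\}$.

$(3)$ The \emph{weak global dimension} $\wpd(\cS,G)$ is the infimum of the $w\in\mathbb{N}$ such that every morphism from a compact object to an object of $\cH$ factors through a compact object $P$ with $\pd_G(P)\le w$.
\end{defn}

For the derived category of a ring, generated by the ring itself, these are the usual dimensions. Our main result is the following.

\begin{thm}\label{main}
Let $\cS$ be a triangulated category with coproducts and with a bounded compact generator $G$.

$(1)$ $\cS$ is strongly compactly generated if and only if $\cS$ is approximable and $\gpd(\cS,G)<+\infty$.

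$(2)$ $\cS^c$ has a strong generator if and only if $\cS$ is approximable and $\wpd(\cS,G)<+\infty$.
\end{thm}

The necessity of $\gpd(\cS,G)<+\infty$ in $(1)$ is the result of \cite{ccz26} quoted above. The other assertions rest on the next theorem, which needs only half of the boundedness of $G$.

\begin{thm}\label{half}
Let $G$ be a compact generator of $\cS$ with $\Hom(G,G[i])=0$ for $i\gg0$.

$(1)$ If $\cS^c$ has a strong generator, then $\cS$ is approximable.

$(2)$ Let $\cS$ be approximable with constant $A$. If $d\coloneqq\gpd(\cS,G)$ is finite, then $\cS=\Gen{G}_{2A(d+1)}$ and $\cS^c=\gen{G}_{A(d+1)}$. If $w\coloneqq\wpd(\cS,G)$ is finite, then $\cS^c=\gen{G}_{A(w+1)}$.
\end{thm}

Approximability was introduced as a tool for producing strong generators. By $(1)$, it is present whenever they exist, provided that the positive self-extensions of $G$ eventually vanish. Example \ref{sharp} shows that weak approximability is not enough in Theorem \ref{main}, and that boundedness cannot be omitted there.

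Finitistic dimensions account for the difference between the two parts of Theorem \ref{main}. They also account for the difference between having a bounded $t$-structure and having a strong generator. We use the big finitistic dimension $\Fpd$ and the finitistic dimension $\fd$ of \cite{bcrpz24}; see Section \ref{sec5}.

\begin{thm}\label{finitistic}
Let $G$ be a bounded compact generator of $\cS$.

$(1)$ Suppose that $\cS$ is the homotopy category of a presentable stable $\infty$-category. Then $\cS$ is strongly compactly generated if and only if $\cS^c$ has a strong generator and $\Fpd(\cS,G)<+\infty$.

$(2)$ Suppose that $\cS^c$ has a bounded $t$-structure. Then $\cS^c$ has a strong generator if and only if $\cS$ is approximable and both $\fd(\cS^c,G)$ and $\fd((\cS^c)\opp,G)$ are finite.
\end{thm}

Part $(2)$ should be compared with \cite[Theorem 1.5]{bcrpz24}. There, a bounded $t$-structure and finite finitistic dimension of the opposite category are shown to force the singularity category to vanish.

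We give two applications. Neither involves a tilting object, and in the second the generator is usually unbounded.

\begin{cor}\label{proper}
Let $\Lambda$ be a dg algebra over a field with finite-dimensional total cohomology. Then the category of perfect $\Lambda$-modules has a strong generator if and only if $\mathscr{D}(\Lambda)$ is strongly compactly generated. In this case $\mathscr{D}(\Lambda)$ is approximable and has finite global dimension.
\end{cor}

\begin{cor}\label{spectra}
Let $R$ be a connective $\mathbb{E}_1$-ring, for instance a non-positive dg ring. Let $\cS$ be its derived category and put $d\coloneqq\gpd(\cS,R)$.

$(1)$ If $d$ is finite, then $\cS^c=\gen{R}_{d+1}$ and $\cS=\Gen{R}_{2d+2}$.

$(2)$ If $R$ is an $\mathbb{E}_\infty$-ring and $\pi_*R$ is noetherian, then the following are equivalent: $d$ is finite; $\cS$ is strongly compactly generated; $\cS^c$ has a strong generator.
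\end{cor}

Part $(2)$ is an Auslander--Buchsbaum--Serre theorem for ring spectra. Note that $d$ is computed from discrete modules alone, and that $\pi_*R$ may have infinite global dimension. For earlier work on generation times of ring spectra, see \cite{hl09,hl10}.

When the global dimension is infinite, one has to look for strong generators that are not compact. Our last result shows that this is still a question about the heart.

\begin{thm}\label{heart}
Let $\cS$ be weakly approximable with a bounded compact generator. Then there is an integer $N$ with $\cS=\Coprod_N\big(\bigcup_{i\in\mathbb{Z}}\cH[i]\big)$. Consequently, an object $H\in\cS$ satisfies $\cS=\Gen{H}_n$ for some $n$ if and only if $\cH\subseteq\Gen{H}_m$ for some $m$.
\end{thm}

\emph{Structure of the paper:} Section \ref{sec2} collects notation and standard facts. Section \ref{sec3} derives approximability from strong generation. Section \ref{sec4} proves a vanishing theorem for morphisms that are zero on cohomology, and deduces Theorems \ref{half} and \ref{main}. Theorems \ref{finitistic} and \ref{heart} are proved in Sections \ref{sec5} and \ref{sec6}, and the two corollaries in Section \ref{sec7}.

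\section{Preliminaries}\label{sec2}

Throughout, $\cS$ is a triangulated category with coproducts and $G\ne0$ is a compact generator. We \textbf{always assume} that there is an integer $c\ge0$ with $\Hom(G,G[i])=0$ for $i>c$, and we fix $c$.

\subsection{Notation}
For classes $\mathcal{X},\mathcal{Y}$ of objects, $\mathcal{X}*\mathcal{Y}$ consists of the $Z$ that fit into a triangle $X\to Z\to Y\to X[1]$ with $X\in\mathcal{X}$ and $Y\in\mathcal{Y}$. This operation is associative. We write $\smd(\mathcal{X})$ for the direct summands and $\Add(\mathcal{X})$ for the coproducts of objects of $\mathcal{X}$. Put
$$\Coprod_n(\mathcal{X})\coloneqq\Add(\mathcal{X})*\cdots*\Add(\mathcal{X})\qquad(n\ \text{factors}),$$
and let $\Coprod(\mathcal{X})$ be the closure of $\mathcal{X}$ under coproducts and extensions. The classes $\coprods_n(\mathcal{X})$ and $\coprods(\mathcal{X})$ are defined in the same way with finite sums. For an object $K$, put $K[a,b]\coloneqq\{K[-i]\mid a\le i\le b\}$, where $a$ and $b$ may be infinite, and
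$$\Gen{K}^{[a,b]}_n\coloneqq\smd\,\Coprod_n(K[a,b]),\qquad \gen{K}^{[a,b]}_n\coloneqq\smd\,\coprods_n(K[a,b]).$$
Without the subscript $n$ we use $\Coprod$ and $\coprods$. The superscript is dropped when it is $(-\infty,+\infty)$. The class $\Gen{K}_n^{[a,b]}$ is closed under coproducts, and subscripts add under $*$. An object is \emph{strongly bounded} if it lies in $\Gen{G}^{[a,b]}$ with $a,b$ finite. Compact objects are strongly bounded.

\begin{lem}\label{factor}{\rm\cite[Lemma 1.8 and Proposition 1.9]{n21}}
Let $K\in\cS^c$. Every morphism from a compact object to an object of $\Coprod_n(K[a,b])$ factors through an object of $\coprods_n(K[a,b])$. In particular, $\cS^c\cap\Gen{K}_n^{[a,b]}=\gen{K}_n^{[a,b]}$. The same statements hold without the subscript $n$.
\end{lem}

By \cite[Theorem A.1]{ajs03}, the classes $\cS^{\le0}\coloneqq\Coprod(G(-\infty,0])$ and $\cS^{\ge1}\coloneqq G(-\infty,0]^\perp$ form a $t$-structure. Both are closed under coproducts. We write $\tau_{\le i}$ and $\tau_{\ge i}$ for the truncations and $H^i\colon\cS\to\cH$ for the cohomology functors. Since $G$ is compact, the choice of $c$ gives
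\begin{equation}\label{orth}
\Hom\big(\Gen{G}^{[a,+\infty)},\,\cS^{\le a-c-1}\big)=0\qquad(a\in\mathbb{Z}).
\end{equation}
Hence the objects of $\Gen{G}^{[a,+\infty)}$ have projective dimension at most $c-a$. Also, a strongly bounded object is bounded above and has no nonzero morphisms to $\cS^{\le m}$ for $m\ll0$. The generator $G$ is bounded if and only if $G\in\cS^{\ge-s}$ for some $s\ge0$. In that case strongly bounded objects lie in $\cS^b$.

\subsection{Ghost towers}
Let $K\in\cS^c$. A morphism $f$ is a \emph{$K$-ghost} if $\Hom(K[i],f)=0$ for all $i$. The \emph{$K$-ghost tower} of $X=X_0$ consists of the triangles
$$P_j\to X_j\to X_{j+1}\to P_j[1]\qquad(j\ge0),$$
where $P_j$ is the coproduct of the objects $K[-i]$, indexed by all nonzero morphisms $K[-i]\to X_j$ with $i\in\mathbb{Z}$. Each $X_j\to X_{j+1}$ is a $K$-ghost. The octahedral axiom gives triangles
$$W_n\to X\to X_n\to W_n[1],\qquad W_n\in P_0*\cdots*P_{n-1}.$$
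The ghost lemma \cite{k65,c98} says that a composite of $n$ $K$-ghosts vanishes on every morphism from an object of $\Gen{K}_n$. Part $(3)$ below is the estimate used in \cite[Proposition 4.11]{bcrpz24} and \cite[Lemma 5.14]{ccz26}.

\begin{lem}\label{tower}
$(1)$ Every morphism from an object of $\Gen{K}_n$ to $X$ factors through $W_n$. Moreover, $X\in\Gen{K}_n$ if and only if $X\to X_n$ is zero, and then $X$ is a summand of $W_n$.

$(2)$ If $K=G$ and $X\in\cS^{\le0}$, then $P_j\in\Add\big(G(-\infty,(j+1)c]\big)$.

$(3)$ If $K\in\cS^{\ge-s}\cap\cS^{\le0}$ and $X\in\cS^{\ge0}$, then $P_j\in\Add\big(K[-j(s+1),+\infty)\big)$.
\end{lem}

\begin{proof}
$(1)$ follows from the ghost lemma. For $(2)$, suppose $X_j\in\cS^{\le jc}$. Then \eqref{orth} gives the assertion on $P_j$, and so $X_{j+1}\in X_j*P_j[1]$ lies in $\cS^{\le(j+1)c}$. For $(3)$, suppose $X_j\in\cS^{\ge-j(s+1)}$. Since $K[-i]\in\cS^{\le i}$, the assertion on $P_j$ holds. Then $P_j[1]$, and hence $X_{j+1}$, lies in $\cS^{\ge-(j+1)(s+1)}$.
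\end{proof}

\subsection{Approximable triangulated categories}

\begin{defn}\cite{n18}
The category $\cS$ is \emph{approximable with constant $A$}, where $A>c$, if every $F\in\cS^{\le0}$ fits into a triangle $E\to F\to D\to E[1]$ with $E\in\Gen{G}_A^{[-A,A]}$ and $D\in\cS^{\le-1}$. It is \emph{weakly approximable with constant $A$} if this holds with $E\in\Gen{G}^{[-A,A]}$.
\end{defn}

The existence of such an $A$ is equivalent to Neeman's definition and does not depend on $G$ \cite[Propositions 3.4 and 3.6]{n18}. If $c=0$, then $\cS$ is approximable with constant $1$ \cite[Remark 5.3]{n18}: take for $E\to F$ the coproduct of all morphisms $G\to F$.

\begin{lem}\label{iterate}
Let $\cS$ be weakly approximable with constant $A$.

$(1)$ For $F\in\cS^{\le b}$ and $m\ge1$, there is a triangle $E\to F\to D\to E[1]$ with $D\in\cS^{\le b-m}$ and $E\in\Gen{G}^{[b+1-m-A,\,b+A]}$. If $\cS$ is approximable with constant $A$, one can take $E\in\Gen{G}_{mA}^{[b+1-m-A,\,b+A]}$.

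$(2)$ Every $X\in\cS$ is the homotopy colimit of a sequence of strongly bounded objects.
\end{lem}

\begin{proof}
$(1)$ follows by iterating the definition; see \cite[Corollary 3.2]{n18}.

$(2)$ By $(1)$ and \eqref{orth}, we can successively choose triangles $E_m\to\tau_{\le m}X\to D_m\to E_m[1]$ with $E_m$ strongly bounded, $D_m\in\cS^{\le-m}$ and $\Hom(E_{m-1},D_m)=0$. Then $E_{m-1}\to\tau_{\le m}X$ lifts to $E_m$. This gives a sequence of objects over $X$, and thus a morphism from its homotopy colimit to $X$. For fixed $i$ and large $m$, the map $\Hom(G[i],E_m)\to\Hom(G[i],X)$ is bijective. So this morphism is an isomorphism.
\end{proof}

\section{From strong generation to approximability}\label{sec3}

In this section we prove Theorem \ref{half}(1). The main point is that the layers of an $n$-fold extension can be reordered by degree, at a cost that depends only on $n$ and $c$.

\begin{lem}\label{sort}
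For $n\ge1$ and $b\ge0$,
$$\Coprod_n(G(-\infty,b])\subseteq\Coprod_n\big(G[-(n-1)c,\,b]\big)*\cS^{\le-1}.$$
\end{lem}

\begin{proof}
For $n=1$, split a coproduct according to degrees. Suppose that the inclusion holds for $n$, and let $F\in\Coprod_{n+1}(G(-\infty,b])$. Then $F\in P*E*D$ with
$$P\in\Add(G(-\infty,b]),\qquad E\in\Coprod_n(G[-(n-1)c,b]),\qquad D\in\cS^{\le-1}.$$
Write $P=P'\oplus P''$ with $P'\in\Add(G[-nc,b])$ and $P''\in\cS^{\le-nc-1}$. By \eqref{orth} we have $\Hom(E,P''[1])=0$. So every object of $P''*E$ is isomorphic to $P''\oplus E$, and thus lies in $E*P''$. Therefore
$$F\in P'*P''*E*D\subseteq(P'*E)*(P''*D),$$
which is the inclusion for $n+1$.
\end{proof}

\begin{lem}\label{level}
Every $F\in\cS^{\le0}\cap\Gen{G}_n$ fits into a triangle $E\to F\to D\to E[1]$ with $E\in\Coprod_{2n}(G[-2nc,nc])$ and $D\in\cS^{\le-1}$.
\end{lem}

\begin{proof}
By Lemma \ref{tower}(1)(2), there is an object $F'$ with $F\oplus F'\in\Coprod_n(G(-\infty,nc])$. The cone of the endomorphism $0\oplus1$ of $F\oplus F'$ is $F\oplus F[1]$. Hence $F\oplus F[1]$ lies in $\Coprod_{2n}(G(-\infty,nc])$. Lemma \ref{sort} gives a morphism $E\to F\oplus F[1]$ with $E$ as required and with cone $D'\in\cS^{\le-1}$. The cone of its composite with the projection onto $F$ lies in $D'*F[2]\subseteq\cS^{\le-1}$.
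\end{proof}

The following fact is known; compare \cite[Theorem 3.0.1]{chns24}. We include a proof.

\begin{lem}\label{detect}
Let $\varphi\colon F\to M$ be a morphism with $F\in\cS^{\le0}$ and $M\in\cS^{\ge0}$. If $\varphi u=0$ for all $u\colon C\to F$ with $C\in\cS^c\cap\cS^{\le0}$, then $\varphi=0$.
\end{lem}

\begin{proof}
Consider the class of all $F\in\cS^{\le0}$ for which the assertion holds for every $\varphi$. It contains $G(-\infty,0]$ and is closed under coproducts. It remains to show that it is closed under extensions.

Let $F'\to F\to F''\to F'[1]$ be a triangle with $F'$ and $F''$ in the class, and let $\varphi$ satisfy the hypothesis. Then $\varphi$ vanishes on $F'$, so it factors through some $\psi\colon F''\to M$. Let $u\colon C\to F''$ with $C\in\cS^c\cap\cS^{\le0}$. By Lemma \ref{factor}, the composite $C\to F'[1]$ factors through $C'[1]$ for some $C'\in\cS^c\cap\cS^{\le0}$. Form a triangle $C'\to C''\to C\to C'[1]$. Then $C''\in\cS^c\cap\cS^{\le0}$, and the composite $C''\to F''$ lifts to $F$. Hence $\psi u$ vanishes on $C''$ and factors through $C'[1]\in\cS^{\le-1}$. Thus $\psi u=0$. It follows that $\psi=0$.
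\end{proof}

\begin{prop}\label{necessary}
If $\cS^c=\gen{G}_n$, then $\cS$ is approximable with constant $2n(c+1)$.
\end{prop}

\begin{proof}
Let $F\in\cS^{\le0}$. Let $u\colon C_u\to F$ run through all morphisms whose source lies in a skeleton of $\cS^c\cap\cS^{\le0}$. Lemma \ref{level} gives triangles $E_u\to C_u\to D_u\to E_u[1]$ with $D_u\in\cS^{\le-1}$, so that $E_u\in\cS^{\le0}$. Put $E\coloneqq\bigoplus_uE_u$. Then $E\in\Coprod_{2n}(G[-2nc,nc])\cap\cS^{\le0}$. Complete the natural morphism to a triangle $E\to F\to D\to E[1]$. Then $D\in\cS^{\le0}$.

Let $\varphi$ be the composite $F\to D\to\tau_{\ge0}D$. Each $\varphi u$ vanishes on $E_u$, so it factors through $D_u$ and is zero. By Lemma \ref{detect}, $\varphi=0$. Hence $D\to\tau_{\ge0}D$ factors through $E[1]\in\cS^{\le-1}$ and is zero as well. This means that $D\in\cS^{\le-1}$.
\end{proof}

\section{From homological dimensions to strong generation}\label{sec4}

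Call a morphism $f$ \emph{cohomologically zero} if $H^i(f)=0$ for all $i$. Such morphisms form an ideal. Call $f$ \emph{phantom} if $fu=0$ for every morphism $u$ with compact source.

For the bounded derived category of an abelian category, part $(1)$ of the next result was proved and applied to Rouquier dimension by Olander \cite{o21}. We need it for a category that is not the derived category of its heart, together with a version for the weak global dimension.

\begin{prop}\label{vanish}
Let $f\colon X\to Y$ be a composite of $p$ cohomologically zero morphisms. Suppose that $X$ is bounded above and $Y$ is bounded below.

$(1)$ If $p>\gpd(\cS,G)$, then $f=0$.

$(2)$ If $p>\wpd(\cS,G)$, then $f$ is phantom.
\end{prop}

\begin{proof}
We write $\iota$ for the canonical morphisms $\tau_{\le i-1}\to\tau_{\le i}$. Let $g\colon U\to V$ be cohomologically zero. The composite $\tau_{\le i}U\to\tau_{\le i}V\to H^i(V)[-i]$ factors through $H^i(g)[-i]$ and is therefore zero. So $\tau_{\le i}g$ lifts to a morphism $g_i\colon\tau_{\le i}U\to\tau_{\le i-1}V$. The morphisms $g_i\iota$ and $\iota g_{i-1}$ from $\tau_{\le i-1}U$ to $\tau_{\le i-1}V$ have the same composite with $\tau_{\le i-1}V\to V$. By adjunction they are equal.

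Composing $p$ such families, we obtain lifts of $f$,
$$f_i\colon\tau_{\le i}X\to\tau_{\le i-p}Y,\qquad\text{with}\quad f_i\,\iota=\iota f_{i-1}\quad(i\in\mathbb{Z}).$$
Their targets are bounded, and are zero for $i\ll0$. For $i\gg0$ we have $\tau_{\le i}X=X$, so $f$ factors through $f_i$. We argue by ascending induction on $i$, using the triangles
$$\tau_{\le i-1}X\xrightarrow{\ \iota\ }\tau_{\le i}X\to H^i(X)[-i]\to(\tau_{\le i-1}X)[1].$$

$(1)$ If $f_{i-1}=0$, then $f_i\iota=0$. So $f_i$ factors through a morphism $H^i(X)[-i]\to\tau_{\le i-p}Y$. This morphism is zero because $\pd_G(H^i(X))\le p-1$. Thus all $f_i$ vanish.

$(2)$ Suppose that $f_{i-1}$ is phantom, and let $u\colon C\to\tau_{\le i}X$ with $C$ compact. The composite $C\to H^i(X)[-i]$ factors through a compact object $P$ with $\Hom(P,\cS^b\cap\cS^{\le i-p})=0$. Form a triangle $C'\xrightarrow{v}C\to P\to C'[1]$. Then $C'$ is compact, and $uv=\iota u'$ for some $u'\colon C'\to\tau_{\le i-1}X$. Hence
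$$f_iuv=\iota f_{i-1}u'=0.$$
So $f_iu$ factors through $P$ and is zero. Thus all $f_i$ are phantom.
\end{proof}

Approximability is what connects this result with ghosts.

\begin{lem}\label{compare}
If $\cS$ is approximable with constant $A$, then every composite of $A$ $G$-ghosts is cohomologically zero.
\end{lem}

\begin{proof}
Let $f\colon X\to Y$ be such a composite, and fix $i$. There is a morphism $E\to\tau_{\le i}X$ with $E\in\Gen{G}_A$ and with cone in $\cS^{\le i-1}$. Then $H^i(E)\to H^i(X)$ is an epimorphism. By the ghost lemma, the composite $E\to X\to Y$ is zero. Hence $H^i(f)=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{half}.}
$(1)$ is Proposition \ref{necessary}.

$(2)$ Suppose that $d$ is finite, and put $n\coloneqq A(d+1)$. Let $X$ be strongly bounded, and consider $X\to X_n$ in its $G$-ghost tower. Choose $m$ with $\Hom(X,\cS^{\le m-1})=0$. By Lemma \ref{compare}, the composite
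$$X\to X_n\to\tau_{\ge m}X_n$$
is a composite of $d+1$ cohomologically zero morphisms. By Proposition \ref{vanish}(1), it vanishes. So $X\to X_n$ factors through $\tau_{\le m-1}X_n$ and is zero. Thus $X\in\Gen{G}_n$. Now Lemma \ref{factor} gives $\cS^c=\gen{G}_n$. By Lemma \ref{iterate}(2), every object is the cone of a morphism between coproducts of strongly bounded objects. Hence $\cS=\Gen{G}_{2n}$.

If $w$ is finite, apply the same argument to a compact object $X$, with $n\coloneqq A(w+1)$ and Proposition \ref{vanish}(2). A phantom morphism with compact source is zero, so $X\in\cS^c\cap\Gen{G}_n=\gen{G}_n$.
\hfill$\square$

\begin{lem}\label{window}
Suppose that $G\in\cS^{\ge-s}$ and $\cS^c=\gen{G}_n$, and put $r\coloneqq(n-1)(s+1)$. Then every morphism from a compact object to an object $X\in\cS^{\ge0}$ factors through an object of $\gen{G}^{[-r,+\infty)}$. If $X\in\cH$, it factors through an object of $\gen{G}^{[-r,nc]}$.
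\end{lem}

\begin{proof}
By Lemma \ref{tower}, the morphism factors through $W_n\in\Coprod_n(G[-r,+\infty))$. If $X\in\cH$, then $W_n\in\Coprod_n(G[-r,nc])$. Now apply Lemma \ref{factor}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
The conditions are sufficient by Theorem \ref{half}(2). Conversely, let $G\in\cS^{\ge-s}$, and suppose that $\cS^c=\gen{G}_n$. Then $\cS$ is approximable by Theorem \ref{half}(1). With $r$ as in Lemma \ref{window}, that lemma and \eqref{orth} give $\wpd(\cS,G)\le r+c$. If $\cS=\Gen{G}_n$, then $\cS^c=\gen{G}_n$, and by Lemma \ref{tower} every object of $\cH$ lies in $\Gen{G}^{[-r,+\infty)}$. Hence $\gpd(\cS,G)\le r+c$.
\hfill$\square$

\begin{remark}
If $G$ is tilting, we may take $c=s=0$ and $A=1$. The two estimates then show that the least $n$ with $\cS^c=\gen{G}_{n+1}$ is exactly $\wpd(\cS,G)$. For rings this is the theorem of \cite{hl09}. The factor $2$ in the estimate for $\cS$ itself is not optimal for rings, where Kelly's theorem gives $d+1$ in place of $2d+2$.
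\end{remark}

\begin{exam}\label{sharp}
Let $k$ be a field.

$(1)$ Let $\cS\subseteq\mathscr{D}(k[t])$ consist of the complexes with $t$-power torsion cohomology. The module $G=k[t]/(t)$ is a bounded compact generator. It generates the standard $t$-structure, and $\gpd(\cS,G)=1$. Each complex is the direct sum of its shifted cohomology modules, and each torsion module lies in $\Gen{G}^{[-1,0]}$. So $\cS$ is weakly approximable. However, $t^n$ annihilates the cohomology of every object of $\Gen{G}_n$. Hence $\cS^c$ has no strong generator.

$(2)$ Let $R=k\langle x_1,x_2,\dots\rangle$ be the free algebra, with $x_i$ in degree $-i$ and zero differential. As a graded ring it has global dimension one, so $\mathscr{D}(R)=\Gen{R}_2$. However, $\Hom(k,k[i+1])\ne0$ for all $i\ge1$, so $\gpd(\mathscr{D}(R),R)=+\infty$. Here the generator is unbounded.
\end{exam}

\section{Finitistic dimensions and strong generation}\label{sec5}

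In this section $G$ is bounded, say $G\in\cS^{\ge-s}$. In our notation, the dimensions introduced in \cite[Definition 1.3 and Appendix B]{bcrpz24} are
\begin{align*}
\Fpd(\cS,G)&=\sup\{\pd_G(X)\mid X\in\cS^b\cap\cS^{\ge0},\ \pd_G(X)<+\infty\},\\
\fd(\cS^c,G)&=\inf\{r\in\mathbb{N}\mid\cS^c\cap\cS^{\ge0}\subseteq\gen{G}^{[-r,+\infty)}\},\\
\fd((\cS^c)\opp,G)&=\inf\{r\in\mathbb{N}\mid\cS^c\cap{}^\perp G[1,+\infty)\subseteq\gen{G}^{(-\infty,r]}\}.
\end{align*}

The proof of Theorem \ref{finitistic}(1) is modeled on Jensen's theorem \cite{j70} that, over a ring of finite big finitistic dimension, flat modules have finite projective dimension. It uses the following form of Auslander's lemma \cite{a55}, which does not require $G$ to be bounded.

\begin{lem}\label{auslander}
Let $(X_\alpha)_{\alpha\le\lambda}$ be a well-ordered diagram in a presentable stable $\infty$-category, with $X_\beta={\rm colim}_{\alpha<\beta}X_\alpha$ for every limit ordinal $\beta\le\lambda$. Let $Q_\alpha$ be the cone of $X_\alpha\to X_{\alpha+1}$. If $\Hom(X_0,Y)=0$ and $\Hom(Q_\alpha,Y)=0$ for all $\alpha<\lambda$, then $\Hom(X_\lambda,Y)=0$.
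\end{lem}

\begin{proof}
Given $f\colon X_\lambda\to Y$, we construct compatible null-homotopies of its restrictions by transfinite induction. A null-homotopy on $X_\alpha$ determines a morphism $Q_\alpha\to Y$, and it extends over $X_{\alpha+1}$ because this morphism is null. At a limit ordinal $\beta$, the mapping space from $X_\beta$ to $Y$ is the limit of the preceding ones, so the null-homotopies assemble.
\end{proof}

\noindent{\bf Proof of Theorem \ref{finitistic}.}
$(1)$ We have $\Fpd(\cS,G)\le\gpd(\cS,G)$, so the conditions are necessary by Theorem \ref{main}. Conversely, suppose that $\cS^c=\gen{G}_n$ and $\Fpd(\cS,G)<+\infty$. By Theorem \ref{main}, the category $\cS$ is approximable, and it suffices to bound $\gpd(\cS,G)$. Let $r$ be as in Lemma \ref{window}, and put
$$\mathcal{P}\coloneqq\gen{G}^{[-r,nc]},\qquad e\coloneqq\Fpd(\cS,G)+r+s.$$
Colimits below are formed in the given $\infty$-category.

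\smallskip
{\bf Claim 1:} Every $X\in\cH$ is the colimit of a diagram in $\mathcal{P}$ indexed by a directed set.

The object $X$ is the colimit of the filtered $\infty$-category of compact objects over $X$. By Lemma \ref{window}, each object of this $\infty$-category maps to one whose source lies in $\mathcal{P}$. So the latter span a filtered, cofinal subcategory. It receives a cofinal functor from a directed set \cite[Section 5.3.1]{l09}.

\smallskip
{\bf Claim 2:} If $X$ is the colimit of a diagram in $\mathcal{P}$ indexed by a directed set $I$, then $\pd_G(X)\le e$.

The classes $\cS^{\ge-r-s}$ and $\cS^{\le nc}$ contain $\mathcal{P}$ and are closed under filtered colimits. So $X$ lies in both. By the definition of $e$, it suffices to show that $\pd_G(X)$ is finite. We use induction on the cardinality $\kappa$ of $I$.

If $I$ is finite, then $X\in\mathcal{P}$, and \eqref{orth} applies. Otherwise, $I$ is the union of a continuous chain $(I_\alpha)_{\alpha<\kappa}$ of directed subsets of smaller cardinality \cite[Lemma 1.6]{ar94}. The colimits $X_\alpha$ over the $I_\alpha$ form a continuous diagram with colimit $X$. By induction, $\pd_G(X_\alpha)\le e$. So the cones of $X_\alpha\to X_{\alpha+1}$ have projective dimension at most $e+1$. Lemma \ref{auslander} gives $\pd_G(X)\le e+1$, which proves the claim.

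\smallskip
The two claims give $\gpd(\cS,G)\le e$.

\smallskip
$(2)$ Suppose that $\cS^c=\gen{G}_n$. Then $\cS$ is approximable by Theorem \ref{main}. Let $r$ be as in Lemma \ref{window}. Applying that lemma to identity morphisms gives $\fd(\cS^c,G)\le r$. Now let $C\in\cS^c\cap{}^\perp G[1,+\infty)$. By the same lemma, $C\to\tau_{\ge r+1}C$ factors through an object of $\gen{G}^{[1,+\infty)}$, so it is zero. Hence $C\in\cS^c\cap\cS^{\le r}=\gen{G}^{(-\infty,r]}$. Thus $\fd((\cS^c)\opp,G)\le r$.

Conversely, suppose that $\cS$ is approximable and that both finitistic dimensions are at most $r$. Let $(\cU^{\le0},\cU^{\ge1})$ be a bounded $t$-structure on $\cS^c$. Choose $t\ge0$ with $G\in\cU^{\ge-t}\cap\cU^{\le t}$, and put $e\coloneqq r+t$. Then
$$\cU^{\le0}\subseteq{}^\perp G[t+1,+\infty)\qquad\text{and}\qquad\cU^{\ge0}\subseteq G(-\infty,-t-1]^\perp=\cS^{\ge-t}.$$
By the choice of $r$, it follows that $\cU^{\le0}\subseteq\cS^{\le e}$ and $\cU^{\ge0}\subseteq\gen{G}^{[-e,+\infty)}$.

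Let $C\to X$ be a morphism with $C$ compact and $X\in\cH$. Take a triangle $U\to C\to V\to U[1]$ with $U\in\cU^{\le-e-1}$ and $V\in\cU^{\ge-e}$. Since $U\in\cS^{\le-1}$, the morphism factors through the compact object $V\in\gen{G}^{[-2e,+\infty)}$. By \eqref{orth}, $\wpd(\cS,G)\le2e+c$. Now Theorem \ref{main}(2) applies.
\hfill$\square$

\section{Generation by the heart}\label{sec6}

A complex over an abelian category is an extension of its shifted boundaries by its cycles. In a general triangulated category there are no cycles or boundaries. We replace them by truncations of approximations, which have cohomology in a bounded range of degrees. For any $t$-structure on a category $\cD$, write $\cD^{[a,b]}\coloneqq\cD^{\ge a}\cap\cD^{\le b}$.

\begin{prop}\label{telescope}
Let $\cD$ be a triangulated category with a bounded $t$-structure and heart $\mathcal{A}$. Suppose that $\cD^{\le0}\subseteq\cD^{[-t,0]}*\cD^{\le-1}$ for some $t\ge0$. Then
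$$\cD=\coprods_{2t+3}\Big(\bigcup_{i\in\mathbb{Z}}\mathcal{A}[i]\Big).$$
\end{prop}

\begin{proof}
After a shift, we may consider an object $X\in\cD^{[-m,0]}$. Iterating the hypothesis with the octahedral axiom gives a sequence $E_1\to E_2\to\cdots$ of objects over $X$, such that $E_k\in\cD^{[1-k-t,0]}$ and the cone of $E_k\to X$ lies in $\cD^{\le-k}$. Put $F_k\coloneqq E_{k+2}$ for $0\le k<m$, and $F_m\coloneqq X$. We obtain morphisms $F_0\to\cdots\to F_m=X$ with
$$F_k\in\cD^{[-k-1-t,\,0]},\qquad H^i(F_k)\xrightarrow{\ \sim\ }H^i(X)\quad\text{for}\ i\ge-k.$$
Define $Z_k\coloneqq\tau_{\le-k}F_k$ and $B_k\coloneqq\tau_{\le-k-1}F_k$. There are natural morphisms $B_k\to Z_k$ and $B_k\to Z_{k+1}$, which agree after composition to $X$. Their differences give morphisms
$$\bigoplus_{k=0}^{m-1}B_k\xrightarrow{\ \varphi\ }\bigoplus_{k=0}^{m}Z_k\xrightarrow{\ \pi\ }X\qquad\text{with}\quad\pi\varphi=0.$$
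For $i>0$, all three terms have $H^i=0$. For $i\le0$, put $j\coloneqq\min\{-i,m\}$. Applying $H^i$ gives the sequence
$$0\to\bigoplus_{k=0}^{j-1}H^i(F_k)\to\bigoplus_{k=0}^{j}H^i(F_k)\to H^i(X)\to0.$$
The first map is the telescope map of $H^i(F_0)\to\cdots\to H^i(F_j)$. It is a split monomorphism with cokernel $H^i(F_j)\cong H^i(X)$. So the sequence is exact.

Consequently, any morphism from the cone of $\varphi$ to $X$ that extends $\pi$ is an isomorphism on cohomology. It is then an isomorphism, as the $t$-structure is bounded. Each $Z_k$ has at most $t+2$ nonzero cohomology objects, and each $B_k$ has at most $t+1$. The assertion follows from $X\in(\bigoplus_k Z_k)*(\bigoplus_k B_k[1])$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{heart}.}
Let $\cS$ be weakly approximable with constant $A$, and let $G\in\cS^{\ge-s}$. For $F\in\cS^b\cap\cS^{\le0}$, take a triangle $E\to F\to D\to E[1]$ as in the definition. Then $E\in\cS^{[-A-s,0]}$, and $D$ is bounded. So Proposition \ref{telescope} applies to $\cS^b$ with $t\coloneqq A+s$. By Lemma \ref{iterate}(2), every object of $\cS$ is the cone of a morphism between coproducts of bounded objects. Hence we may take $N\coloneqq4t+6$. Finally, if $\cH\subseteq\Gen{H}_m$, then $\cS=\Gen{H}_{mN}$; the converse is clear.
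\hfill$\square$

\section{Applications to dg algebras and ring spectra}\label{sec7}

We use the theorem of Bondal and Van den Bergh \cite[Theorem 1.3]{bv03} in the following form. Let $\cD$ be an idempotent complete triangulated category over a field, with a strong generator and with all $\bigoplus_i\Hom(X,Y[i])$ finite-dimensional. Then every contravariant cohomological functor $F$ on $\cD$ with all $\bigoplus_iF(X[i])$ finite-dimensional is representable.

\medskip
\noindent{\bf Proof of Corollary \ref{proper}.}
Let $k$ be the ground field, $\cS\coloneqq\mathscr{D}(\Lambda)$ and $G\coloneqq\Lambda$. Then $G$ is bounded. Suppose that $\cS^c$ has a strong generator. By Theorem \ref{main}, $\cS$ is approximable, say with constant $A$. By Theorems \ref{finitistic}(1) and \ref{main}, it remains to show that $\Fpd(\cS,G)$ is finite.

The category of perfect $\Lambda\opp$-modules is equivalent to $(\cS^c)\opp$, so it has a strong generator. By the theorem just quoted and Yoneda's lemma, every $\Lambda\opp$-module with finite-dimensional cohomology is perfect. This applies to $G^*\coloneqq\Hom_k(\Lambda,k)$, viewed as a $\Lambda\opp$-module. Dualizing, we get $G\in\gen{G^*}^{[u,v]}$ in $\cS$ for some integers $u\le v$.

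For any set $J$, the natural morphism $(G^*)^{(J)}\to\Hom_k(\Lambda,k^{(J)})$ is a quasi-isomorphism, because $\Lambda$ has finite-dimensional cohomology. So for $X\in\cS^{\ge0}$ and $i>0$,
$$\Hom\big(X,(G^*)^{(J)}[i]\big)\cong\Hom_k\big(\Hom(G,X[-i]),\,k^{(J)}\big)=0.$$
It follows that $\Hom(X,G^{(J)}[i])=0$ for $i>v$. Hence $\Hom(X,E)=0$ for all $E\in\Gen{G}_N^{[a,-v-1]}$, provided that $N$ and $a$ are finite.

Now let $X\in\cS^b\cap\cS^{\ge0}$ have finite projective dimension, and let $Y\in\cS^b\cap\cS^{\le-v-1-A}$. Lemma \ref{iterate}(1) gives triangles $E\to Y\to D\to E[1]$ with $E$ of the form just described, and with $D\in\cS^b\cap\cS^{\le-m}$ for $m$ as large as we like. Then $\Hom(X,E)=0$, and $\Hom(X,D)=0$ for large $m$. So $\Hom(X,Y)=0$. This shows $\Fpd(\cS,G)\le v+A$.
\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{spectra}.}
The generator $R$ satisfies our standing assumption with $c=0$. It generates the standard $t$-structure, whose heart is the category of $\pi_0R$-modules.

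$(1)$ Apply Theorem \ref{half}(2) with $A=1$.

$(2)$ In view of $(1)$, it suffices to assume $\cS^c=\gen{R}_n$ and to bound $d$. Let $x_1,\dots,x_l$ be homogeneous generators of the ideal $\pi_{>0}R$. Let $K$ be the tensor product over $R$ of the cones of the morphisms $x_j\colon R[|x_j|]\to R$. Then $K\in\cS^c\cap\cS^{\le0}$. The $\pi_*R$-module $\pi_*K$ is finitely generated and is annihilated by all $x_j^2$. Hence $K\in\cS^{\ge-s}$ for some $s\ge0$.

\smallskip
{\bf Claim 1:} $\wpd(\cS,R)\le w\coloneqq\pd_R(K)+(n-1)(s+1)$.

Let $M\in\cH$. Each $x_j$ acts on $M$ by the zero morphism, for degree reasons. So $M$ is a summand of $M\otimes_RK$. Since $M$ is a filtered colimit of perfect modules, $M\otimes_RK$ is a filtered colimit of objects of $\gen{K}_n$. Thus every morphism from a compact object to $M$ factors through an object of $\gen{K}_n$. By Lemma \ref{tower}(1)(3) and Lemma \ref{factor}, it factors through an object of $\coprods_n(K[-(n-1)(s+1),+\infty))$. Such an object is compact and has projective dimension at most $w$.

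\smallskip
{\bf Claim 2:} $\pd_R(M)\le w$ for every finitely generated $\pi_0R$-module $M$.

Let $Y\in\cH$ and $i>w$. The ring $\pi_0R$ is noetherian, and each $\pi_jR$ is a finitely generated module over it. So, by attaching finitely many cells in each degree, we find a compact object $C$ and a morphism $C\to M$ with cone in $\cS^{\le-i-1}$. The map $\Hom(M,Y[i])\to\Hom(C,Y[i])$ is then injective. By Claim 1, it is zero. Hence $\Hom(M,Y[i])=0$.

\smallskip
Every $\pi_0R$-module is the union of a continuous well-ordered chain of submodules with cyclic quotients, and filtered colimits of discrete modules are computed in the heart. So Claim 2 and Lemma \ref{auslander} give $d\le w$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{ar94} J. Ad\'amek and J. Rosick\'y, \emph{Locally presentable and accessible categories}, Cambridge University Press, 1994.

\bibitem{ajs03} L. Alonso Tarr\'io, A. Jerem\'ias L\'opez and M. J. Souto Salorio, Construction of $t$-structures and equivalences of derived categories, \emph{Trans. Amer. Math. Soc.} \textbf{355} (2003), 2523--2543.

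\bibitem{a55} M. Auslander, On the dimension of modules and algebras. III. Global dimension, \emph{Nagoya Math. J.} \textbf{9} (1955), 67--77.

\bibitem{bcrpz24} R. Biswas, H. Chen, K. Manali Rahul, C. J. Parker and J. Zheng, Bounded $t$-structures, finitistic dimensions, and singularity categories of triangulated categories, arXiv:2401.00130.

\bibitem{bv03} A. Bondal and M. Van den Bergh, Generators and representability of functors in commutative and noncommutative geometry, \emph{Mosc. Math. J.} \textbf{3} (2003), 1--36.

\bibitem{chns24} A. Canonaco, C. Haesemeyer, A. Neeman and P. Stellari, The passage among the subcategories of weakly approximable triangulated categories, arXiv:2402.04605.

\bibitem{ccz26} H. Chen, X. Chen and J. Zhang, Finiteness of homological dimensions in triangulated categories, arXiv:2604.10478.

\bibitem{c98} J. D. Christensen, Ideals in triangulated categories: phantoms, ghosts and skeleta, \emph{Adv. Math.} \textbf{136} (1998), 284--339.

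\bibitem{g26} I. Goodbody, Immaculate complexes and strong generation by injectives, arXiv:2611.16680.

\bibitem{hl09} M. Hovey and K. Lockridge, The ghost and weak dimensions of rings and ring spectra, arXiv:0903.4659.

\bibitem{hl10} M. Hovey and K. Lockridge, Homological dimensions of ring spectra, arXiv:1001.0902.

\bibitem{j70} C. U. Jensen, On the vanishing of $\varprojlim^{(i)}$, \emph{J. Algebra} \textbf{15} (1970), 151--166.

\bibitem{k65} G. M. Kelly, Chain maps inducing zero homology maps, \emph{Proc. Cambridge Philos. Soc.} \textbf{61} (1965), 847--854.

\bibitem{ko26} P. Kostas, Global dimension of dg algebras via compact silting objects, arXiv:2604.13698.

\bibitem{l09} J. Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem{n18} A. Neeman, Triangulated categories with a single compact generator and two Brown representability theorems, arXiv:1804.02240. Statements are numbered as cited in \cite{ccz26}.

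\bibitem{n21} A. Neeman, Strong generators in $\mathbf{D}^{\rm perf}(X)$ and $\mathbf{D}^b_{\rm coh}(X)$, \emph{Ann. of Math.} \textbf{193} (2021), 689--732.

\bibitem{o21} N. Olander, The Rouquier dimension of quasi-affine schemes, preprint, 2021.

\bibitem{r08} R. Rouquier, Dimensions of triangulated categories, \emph{J. K-Theory} \textbf{1} (2008), 193--256.

\bibitem{s24} G. Stevenson, Rouquier dimension versus global dimension, arXiv:2410.04793.

\bibitem{y26} X. Yang, Finitistic dimensions in triangulated categories with a compact silting generator, arXiv:2608.26541.

\end{thebibliography}

\end{document}
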